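\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\operatorname{wt}}
\allowdisplaybreaks

\title{Schur Q-Polynomials and Tau Functions of the $(2,2g-1)$ Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Yang proved that the Q-polynomial series of Mironov and Morozov satisfies the Virasoro constraints of the Kontsevich-Witten tau function, in which the time $t_3$ is shifted. We extend their theorem to a shift of any odd time $t_d$ and to any eigenvalue of $L_0$. For each $d=2g+1\geq 3$ this gives $g$ series with explicit product coefficients which satisfy all Virasoro constraints of the $(2,2g-1)$ minimal model. We also prove a converse: for an arbitrary shift of finitely many times, no other KdV tau function satisfying the string equation has a Q-polynomial expansion of product type. The case $d=5$ expresses the two symmetric Painlev\'e I tau functions as convergent sums over strict partitions.
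\end{abstract}

\section{Introduction}

Let $d=2g+1$ be a positive odd integer. For $d\geq 3$, two dimensional gravity coupled to the $(2,d-2)$ minimal model is described by KdV tau functions which satisfy Virasoro constraints with a shift of the time $t_d$ (cf. \cite{DVV}, \cite{FKN}). For $d=3$ the solution is the Kontsevich-Witten tau function $\tau_{KW}$. Mironov and Morozov \cite{MM} expanded $\tau_{KW}$ in Schur Q-polynomials, and the coefficients of their series $\tau_{MM}$ are simple products. The matrix integral behind this formula goes back to \cite{DIZ} and \cite{Jo}. The main theorem of Liu and Yang \cite{LY1} states that $\tau_{MM}$ satisfies the Virasoro constraints, and is proved with Q-polynomials alone.

The case $d=1$ corresponds to the generalized Br\'ezin-Gross-Witten (BGW) tau function. Its Q-polynomial expansion was conjectured in \cite{A1} and proved in \cite{A2} and \cite{LY2}. Alexandrov \cite{A3} also showed that every KdV tau function solves the BKP hierarchy after rescaling, which gives Pfaffian relations among its coefficients but does not evaluate them. As far as we know, product formulas have appeared in the literature only for $d=1,3$. These are the two cases in which the constraints determine the tau function. For $d\geq 5$ they do not, and the tau functions are those of the Painlev\'e I hierarchy (cf. \cite{Mo}). In this paper we treat all odd $d$, and we determine exactly which tau functions of the minimal models have such a formula.

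Let $\bt=(t_1,t_3,\cdots)$ and $\pa_k=\pa/\pa t_k$, and fix $\hbar\in\CC^*$. For $m\geq -1$ define
\begin{equation}\label{eqn:L}
\cL_m:=\frac14\sum_{a+b=2m}\pa_a\pa_b+\frac12\sum_k kt_k\pa_{k+2m}+\frac{t_1^2}{4}\delta_{m,-1}+\frac{\delta_{m,0}}{16},
\qquad L_m^{(d)}:=\cL_m-\frac{1}{2\hbar}\pa_{2m+d},
\end{equation}
where all indices of $t$ and $\pa$ are positive and odd. The operator $L^{(d)}_{-1}$ is considered only for $d\geq 3$. Both families satisfy $[L_k,L_m]=(k-m)L_{k+m}$, and $L_m^{(3)}$ are the operators of \cite{LY1}.

Let $DP$ be the set of strict partitions, and let $\rho_n=(n,n-1,\cdots,1)$, with $\rho_0=\emptyset$. Fix an integer $0\leq j\leq g$ and a parameter $\nu\in\CC$. For $m\geq 0$ and $\la\in DP$, set
\[
\theta_m:=\prod_{\substack{u\in\ZZ,\ |u|<2m\\ u\equiv 2j+1 \ ({\rm mod}\ 2d)}}(\nu-u),\qquad
\theta_\la:=\prod_{i=1}^{l(\la)}\theta_{\la_i},\qquad
A_\la:=Q_{\la/\rho_j}(\delta_{k,d}/d).
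\]
Thus $A_\la$ is the value of a skew Q-polynomial at the point $t_k=\delta_{k,d}/d$. It vanishes unless $|\la|-|\rho_j|$ is a non-negative multiple of $d$, and Theorem \ref{thm:A} evaluates it as a product. Define
\begin{equation}\label{eqn:tau}
\tau_{d,j,\nu}(\bt):=\sum_{\la\in DP}\left(-\frac{\hbar}{16}\right)^{(|\la|-|\rho_j|)/d}2^{-l(\la)}\,\theta_\la\,A_\la\,Q_\la(\bt).
\end{equation}

\begin{thm}\label{thm:Vir}
Let $d=2g+1\geq 1$, $0\leq j\leq g$ and $\nu\in\CC$.
\begin{itemize}
\item[(i)] $\displaystyle L_m^{(d)}\tau_{d,j,\nu}=\delta_{m,0}\,\frac{\nu^2}{16}\,\tau_{d,j,\nu}$ for all $m\geq 0$.
\item[(ii)] For $d\geq 3$, we have $L_{-1}^{(d)}\tau_{d,j,\nu}=0$ if and only if $\nu=0$ and $j<g$.
\end{itemize}
In particular, $\tau_{d,0,0},\cdots,\tau_{d,g-1,0}$ are annihilated by $L_m^{(d)}$ for all $m\geq -1$.
\end{thm}

The series $\tau_{3,0,0}$ is $\tau_{MM}$ term by term (see Remark \ref{rem:MM}), so the theorem of Liu and Yang is the case $(d,j,\nu)=(3,0,0)$. The series $\tau_{1,0,\nu}$ is the expansion of the generalized BGW tau function. Our proof uses neither of these results.

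The next two theorems show that the list \eqref{eqn:tau} is complete. Call a series {\it symmetric} if the substitution $t_k\mapsto\zeta^kt_k$ multiplies it by a constant whenever $\zeta^d=1$.

\begin{thm}\label{thm:KdV}
Up to constant factors, the series $\tau_{d,j,\nu}$ are exactly the symmetric KdV tau functions which are eigenvectors of $L_0^{(d)}$.
\end{thm}

For the string equation, the symmetry need not be assumed and the shift can be arbitrary. Given $\bs=(s_1,s_3,\cdots,s_d)$, let $L_m^{\bs}$ be obtained from $\cL_m$ by substituting $t_k-s_k$ for $t_k$. Then $L_m^{(d)}$ is the case $s_k=\delta_{k,d}/(d\hbar)$. We say that a series $\sum_{\la\in DP}2^{-l(\la)}c_\la Q_\la$ is {\it of product type} if there is an integer $N\geq 1$ with the following property: for every $\mu\in DP$ and $r\in\ZZ$ there are non-zero polynomials $R_1,R_2$ such that
\begin{equation}\label{eqn:ptype}
R_1(k)\,c_{(N(k+1)+r,\,\mu)}=R_2(k)\,c_{(Nk+r,\,\mu)}\qquad\text{for all large }k.
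\end{equation}
This condition holds for any product formula built from powers, Gamma functions and rational functions of the parts, even if the formula depends on the residues of the parts modulo $N$.

\begin{thm}\label{thm:converse}
Let $d=2g+1\geq 3$ and $s_d=1/(d\hbar)$, and let $s_1,\cdots,s_{d-2}$ be arbitrary. Let $\tau$ be a KdV tau function with $L_{-1}^{\bs}\tau=0$. Then $\tau$ is of product type if and only if $s_1=\cdots=s_{d-2}=0$ and $\tau$ is a constant multiple of one of $\tau_{d,0,0},\cdots,\tau_{d,g-1,0}$.
\end{thm}

In particular, there is no formula of this kind for the general tau function of a model with $d\geq 5$. Theorems \ref{thm:KdV} and \ref{thm:converse} concern KdV tau functions. We make no claim about other solutions of the linear constraints.

The first Painlev\'e equation has exactly two solutions which are invariant under its symmetry of order five (cf. \cite{Ki}). Taylor coefficients of Painlev\'e I tau functions were studied by means of recursions in \cite{HRZ}. For the symmetric solutions we obtain closed formulas.

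\begin{cor}\label{cor:PI}
Take $d=5$, $\nu=0$ and $j\in\{0,1\}$. The series
\[
T_j(x)=\sum_{\la\in DP}\frac{\theta_\la A_\la}{2^{l(\la)}\,64^{(|\la|-j)/5}}\,\frac{(2x)^{|\la|}}{\prod_i\la_i!}\prod_{i<k}\frac{\la_i-\la_k}{\la_i+\la_k}
\]
converges absolutely for all $x\in\CC$, and the functions $y=-(\log T_j)''$ are the two symmetric solutions of $y''=6y^2+x$.
\end{cor}

To prove Theorem \ref{thm:Vir}, we first establish the $L_0$-constraint. It implies that for infinitely many $\nu$ the series \eqref{eqn:tau} is a translate of a single polynomial $Q_{\rho_n}$. The other constraints then follow by interpolation in $\nu$. Several ingredients have precedents. Kaneko and Ochiai \cite{KO} showed that the normalized low order coefficients of Yablonskii-Vorob'ev polynomials, which are translates of $Q_{\rho_n}$ for $d=3$, are polynomial in $n$ on residue classes. Staircase Schur functions are classical Virasoro singular vectors (cf. \cite{WY}). The commutator computation in Proposition \ref{pro:L0} is modelled on Kerov's $sl_2$ operators (cf. \cite{Ok}, and \cite{Pe} for strict partitions). Products over contents in fixed residue classes, similar to $\theta_\la$, were found for ordinary Schur functions in monomial matrix models in \cite{CHPS}.

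Section \ref{sec:Pre} collects the facts which we use about Q-polynomials and the Sato Grassmannian. Section \ref{sec:A} evaluates $A_\la$. Theorem \ref{thm:Vir} and Corollary \ref{cor:PI} are proved in section \ref{sec:Vir}, and Theorems \ref{thm:KdV} and \ref{thm:converse} in section \ref{sec:Conv}. The appendix contains the convergence estimate.

\section{Preliminaries}\label{sec:Pre}

\subsection{Schur Q-polynomials}

Our conventions are those of \cite[III.8]{Mac} and \cite{LY1}. The $k$-th power sum is $kt_k$, and $P_\la=2^{-l(\la)}Q_\la$. The $Q_\la$ with $\la\in DP$ form a basis of $\CC[\bt]$. For the bilinear form with $\langle P_\la,Q_\mu\rangle=\delta_{\la,\mu}$, the adjoint of $kt_k$ is $(kt_k)^\perp=\frac12\pa_k$. Put $\xi(\bt,z)=\sum_kt_kz^k$ and $\sum_m q_mz^m=e^{2\xi(\bt,z)}$. Then $Q_\la$ is the Pfaffian of the polynomials $Q_{(\la_i,\la_k)}$, where a zero part is appended if $l(\la)$ is odd, and
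\begin{equation}\label{eqn:Q2}
Q_{(m,n)}=q_mq_n+2\sum_{i=1}^n(-1)^iq_{m+i}q_{n-i}.
\end{equation}
Moreover $P_{\rho_n}$ is equal to the ordinary Schur function $s_{\rho_n}$.

We use the vertex operator (cf. \cite{Ji})
\[
\phi(z)=\sum_{m\in\ZZ}\phi_mz^m=e^{2\xi(\bt,z)}\exp\Big(-\sum_k\frac{z^{-k}}{k}\pa_k\Big).
\]
Its modes satisfy
\begin{equation}\label{eqn:Cliff}
\phi_m\phi_n+\phi_n\phi_m=2(-1)^m\delta_{m+n,0},\qquad \phi_0\cdot1=1,\qquad \phi_m\cdot 1=0\ \ (m<0),
\end{equation}
and $Q_\la=\phi_{\la_1}\cdots\phi_{\la_l}\cdot 1$. This formula also defines $Q_\la$ when the parts are not ordered. The definition of $\phi(z)$ gives
\begin{equation}\label{eqn:comm}
[kt_k,\phi_m]=\phi_{m+k},\qquad [\tfrac12\pa_k,\phi_m]=\phi_{m-k}.
\end{equation}
We also need the expansion (cf. \cite[Lemma 2.2]{LY1})
\begin{equation}\label{eqn:pk}
kt_k=\frac12Q_{(k)}+\frac12\sum_{0<i<k/2}(-1)^iQ_{(k-i,i)}.
\end{equation}
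For $m=-1,1,2$, let
\[
L_m':=\sum_kkt_k\pa_{k+2m}+\frac14\sum_{a+b=2m}\pa_a\pa_b+t_1^2\,\delta_{m,-1}.
\]
Moving $L'_m$ through the two exponentials gives $[L_m',\phi(z)]=z^{2m}(z\frac{d}{dz}+m)\phi(z)$ (cf. \cite{ASY}). Equivalently,
\begin{equation}\label{eqn:L'}
[L_m',\phi_k]=(k-m)\phi_{k-2m}.
\end{equation}
These operators are related to the operators \eqref{eqn:L} by
\begin{equation}\label{eqn:LL'}
\cL_{-1}=\tfrac12L_{-1}'-\tfrac14t_1^2,\qquad \cL_1=\tfrac12L_1'+\tfrac18\pa_1^2,\qquad \cL_2=\tfrac12L_2'+\tfrac14\pa_1\pa_3.
\end{equation}

Let $e_1,\cdots,e_g$ be the standard basis of $\ZZ^g$. Set $\ep(m)=\pm e_r$ if $m\equiv\pm r \pmod d$ with $1\leq r\leq g$, and $\ep(m)=0$ if $d\mid m$. The {\it weight} of $Q_\la$ is $\wt(\la):=\sum_i\ep(\la_i)$. By \eqref{eqn:Cliff}, the operator $\phi_m$ adds $\ep(m)$ to the weight. By \eqref{eqn:comm} and \eqref{eqn:pk}, the operators $t_d$ and $\pa_d$ preserve the weight.

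\subsection{KdV tau functions}\label{sec:Sato}

A {\it KdV tau function} is a non-zero formal power series which solves the Hirota equations of the KP hierarchy and does not depend on the even times. It may vanish at $\bt=0$.

Let $\cH=\CC((z^{-1}))$. The {\it order} of a non-zero element of $\cH$ is its highest exponent. The Sato Grassmannian consists of the subspaces $W\subset\cH$ which have a basis
\[ f_i=z^{i-1-\kappa_i}+\text{lower terms},\qquad i\geq 1, \]
for some partition $\kappa$. We use the following two standard results.

\begin{itemize}
\item[(S1)] (\cite{Sa}; see also \cite{SW}.) Up to constant factors, KP tau functions correspond bijectively to such subspaces. The tau function $\tau_W$ is the symmetric series whose restriction to $n\geq l(\kappa)$ variables $z_1^{-1},\cdots,z_n^{-1}$ is
\begin{equation}\label{eqn:Miwa}
\det\big(f_i(z_k)\big)_{1\leq i,k\leq n}\Big/\det\big(z_k^{i-1}\big)_{1\leq i,k\leq n}.
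\end{equation}
Its coefficients in the Schur basis are the Pl\"ucker coordinates of $W$, and its term of lowest degree is $s_\kappa$.
\item[(S2)] (\cite{KS}, \cite{FKN}.) If $\tau_W$ is a KdV tau function, then $z^2W\subset W$. If it is also an eigenvector of $L_m^{\bs}$, where $m=-1$ or $m=0$, then $z^{2m+2}\cD_{\bs}W\subset W$, where
\[
\cD_{\bs}:=\frac1z\frac{d}{dz}-\frac{1}{2z^2}+\sum_kks_kz^{k-2}.
\]
\end{itemize}

Put $x=z^2$. If $xW\subset W$, the set of orders of elements of $W$ is closed under adding $2$. This forces $\kappa=\rho_j$ for some $j\geq 0$, and
\begin{equation}\label{eqn:W}
W=\CC[x]\psi_1\oplus\CC[x]\psi_2,\qquad \psi_1=z^{-j}+\cdots,\qquad\psi_2=z^{j+1}+\cdots.
\end{equation}
By \eqref{eqn:Miwa}, $\tau_W$ is symmetric if and only if $W$ is stable under $z\mapsto\zeta z$ whenever $\zeta^d=1$.

\section{Computing $Q_{\la/\rho_j}(\delta_{k,d}/d)$}\label{sec:A}

Since $Q_\la(\bt+\bt')=\sum_\mu Q_\mu(\bt)Q_{\la/\mu}(\bt')$, we have
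\begin{equation}\label{eqn:Apair}
A_\la=\langle P_{\rho_j},e^{\pa_d/d}Q_\la\rangle=\langle e^{2t_d}P_{\rho_j},Q_\la\rangle.
\end{equation}
So $A_\la$ is skew symmetric in the parts of $\la$, and it vanishes unless $\wt(\la)=\wt(\rho_j)=e_1+\cdots+e_j$.

Assume that $\la$ has this weight. Write its parts divisible by $d$ as $dk_1,\cdots,dk_{l_0}$. For $1\leq r\leq g$, write its parts congruent to $r$ and to $-r$ as
\[
dm_{r,i}+r\quad(i\in I_r),\qquad\qquad dn_{r,i}+d-r\quad(1\leq i\leq l_r),
\]
where $I_r=\{0,1,\cdots,l_r\}$ if $r\leq j$, and $I_r=\{1,\cdots,l_r\}$ if $r>j$. The {\it standard order} of the parts is as follows. First come $dm_{j,0}+j,\cdots,dm_{1,0}+1$. Next come the pairs $(dm_{r,i}+r,\ dn_{r,i}+d-r)$ with $i\geq 1$. Last come $dk_1,\cdots,dk_{l_0}$.

\begin{thm}\label{thm:A}
If $\wt(\la)=\wt(\rho_j)$ and the parts of $\la$ are in the standard order, then
\[
A_\la=\frac{(2/d)^{(|\la|-|\rho_j|)/d}}{\prod_i\lfloor\la_i/d\rfloor!}\ \prod_{i<i'}\frac{k_i-k_{i'}}{k_i+k_{i'}}\ \prod_{r=1}^g\big(2(-1)^{r+1}\big)^{l_r}C_r,
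\]
where
\[
C_r=\frac{\prod_{i<i'}(m_{r,i}-m_{r,i'})\prod_{i<i'}(n_{r,i}-n_{r,i'})}{\prod_{i\in I_r}\prod_{i'=1}^{l_r}(m_{r,i}+n_{r,i'}+1)}.
\]
\end{thm}
For $j=0$ such a factorization is known (\cite{MMNO}, and \cite[Theorem 3.1]{LY1} for $d=3$). We adapt the Pfaffian argument of \cite{LY1}.

\medskip\noindent{\bf Proof}:
If $l_0$ is odd we append a part $0$, which changes neither side. Put $\tilde\phi_m=e^{\pa_d/d}\phi_me^{-\pa_d/d}$. By \eqref{eqn:comm}, this is a linear combination of modes, and so is $\phi_r^\perp=(-1)^r\phi_{-r}$. By \eqref{eqn:Apair},
\[
A_\la=\big\langle 1,\ (\tfrac12\phi_1^\perp)\cdots(\tfrac12\phi_j^\perp)\,\tilde\phi_{\la_1}\cdots\tilde\phi_{\la_l}\cdot1\big\rangle .
\]
The number of operators is even, so by Wick's theorem $A_\la$ is the Pfaffian of their pairwise contractions. Two of the first $j$ operators have contraction $0$. The contraction of $\frac12\phi_r^\perp$ with $\tilde\phi_m$ is $q_{m-r}$, and that of $\tilde\phi_m$ with $\tilde\phi_n$ is $Q_{(m,n)}$, both evaluated at $t_k=\delta_{k,d}/d$.

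At this point $q_{dk}=(2/d)^k/k!$, and all other $q_m$ vanish. Hence $Q_{(m,n)}=0$ unless $d\mid m+n$. Equation \eqref{eqn:Q2} and the identity $\sum_{i=0}^n(-1)^i\binom{M}{n-i}=\binom{M-1}{n}$ give
\[
Q_{(dk,dk')}=\frac{(2/d)^{k+k'}}{k!\,k'!}\,\frac{k-k'}{k+k'},\qquad
Q_{(dm+r,\,dn+d-r)}=\frac{2(-1)^{r+1}(2/d)^{m+n+1}}{m!\,n!\,(m+n+1)}.
\]
After the powers and factorials are taken out, the Pfaffian is therefore the product of ${\rm Pf}\big(\frac{k_i-k_{i'}}{k_i+k_{i'}}\big)$ and one determinant for each $r$. This determinant is indexed by $I_r\times I_r$. Its $(i,i')$ entry is $1/(m_{r,i}+n_{r,i'}+1)$ if $i'\geq 1$, and $1$ if $i'=0$. There is no extra sign, because in the standard order the matching given by the diagonal entries has no crossings.

Schur's identity evaluates the remaining Pfaffian. Cauchy's identity shows that the determinant equals $C_r$ for $r>j$. For $r\leq j$, we apply Cauchy's identity with an extra variable $n_{r,0}$, multiply by $n_{r,0}$, and let $n_{r,0}\to\infty$.
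$\Box$

\begin{cor}\label{cor:ptype}
Each $\tau_{d,j,\nu}$ is of product type, with $N=d$.
\end{cor}
{\bf Proof}:
For $\la=(dk+r,\mu)$ with $k$ large, neither the weight nor the permutation to the standard order depends on $k$. So $A_\la$ either vanishes for all such $k$, or has a ratio of consecutive terms which is rational in $k$. Also $\theta_{d(k+1)+r}$ is $\theta_{dk+r}$ times a quadratic polynomial in $k$.
$\Box$

\begin{rem}\label{rem:MM}
{\rm For $(d,j,\nu)=(3,0,0)$ we have
\[
\theta_{3k}=(-1)^k\prod_{i=1}^k(6i-1)(6i-5),\qquad\theta_{3k+1}=\theta_{3k+2}=(-1)^{k+1}\prod_{i=1}^k(6i+1)(6i-1).
\]
With these values, \eqref{eqn:tau} is the hypergeometric form of $\tau_{MM}$ given in the proof of \cite[Corollary 3.5]{LY1}.}
\end{rem}

\section{Virasoro constraints for $\tau_{d,j,\nu}$}\label{sec:Vir}

In this section $d$ and $j$ are fixed and we write $\tau_\nu=\tau_{d,j,\nu}$. Each Taylor coefficient of $\tau_\nu$ is a polynomial in $\nu$. Since $\theta_m=1$ for $m\leq j$, the term of lowest degree in $\tau_\nu$ is $P_{\rho_j}$.

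\subsection{The $L_0$-constraint}

\begin{pro}\label{pro:L0}
$L_0^{(d)}\tau_\nu=\frac{\nu^2}{16}\tau_\nu$.
\end{pro}
{\bf Proof}:
By polynomiality we may assume that $\nu\notin\ZZ$. Put $a=2j+1$ and $\theta_{-m}=1/\theta_m$. Define an operator $G$ by $GQ_\la=\theta_\la Q_\la$. By \eqref{eqn:Cliff}, $G\phi_mG^{-1}=\theta_m\phi_m$ for all $m\in\ZZ$. Let
\[ p=d\cdot t_d,\qquad p^\perp=\tfrac12\pa_d,\qquad V=GpG^{-1},\qquad H=[p^\perp,V]. \]
By \eqref{eqn:Apair},
\[
\tau_\nu=\sum_{k\geq 0}v_k,\qquad v_k=\frac{1}{k!}\left(-\frac{\hbar}{8d}\right)^kV^kP_{\rho_j}.
\]
The polynomial $v_k$ has weight $\wt(\rho_j)$ and degree $|\rho_j|+dk$. We compute the action of $H$ on it.

For $m\in\ZZ$, let $u_\pm(m)$ be the unique integer in the interval $(2m,2m+2d)$ which is congruent to $\pm a$ modulo $2d$. By \eqref{eqn:comm} and the definition of $\theta_m$,
\[
[V,\phi_m]=\eta(m)\phi_{m+d},\qquad \eta(m)=\frac{\theta_{m+d}}{\theta_m}=\big(\nu-u_+(m)\big)\big(\nu+u_-(m)\big).
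\]
Since $u_\pm(m-d)=u_\pm(m)-2d$, the Jacobi identity gives
\[
[H,\phi_m]=\big(\eta(m)-\eta(m-d)\big)\phi_m=-2d\,\sigma(m)\,\phi_m,\qquad \sigma(m):=u_+(m)+u_-(m)-2d.
\]
Thus $HQ_\la=\big(h-2d\sum_i\sigma(\la_i)\big)Q_\la$, where $h$ is the constant $H\cdot 1$.

The function $\sigma(m)-4m$ is $d$-periodic. It is also odd, because $u_\pm(-m)=2d-u_\mp(m)$. Hence $\sum_i\sigma(\la_i)-4|\la|$ depends only on $\wt(\la)$. For $1\leq m\leq j$ we have $u_+(m)=a$ and $u_-(m)=2d-a$, so $\sigma(m)=0$. Comparing $\la$ with $\rho_j$, we obtain
\begin{equation}\label{eqn:H}
Hv_k=(h-8d^2k)\,v_k.
\end{equation}

By \eqref{eqn:pk}, $h=\langle p,Gp\rangle=\frac12\theta_d+\sum_{i=1}^g\theta_i\theta_{d-i}$. The product $\theta_i\theta_{d-i}$ equals $(\nu-a)(\nu+2d-a)$ for $0\leq i\leq j$, and $(\nu-a)^2$ for $j<i\leq g$. Therefore
\[
h=\frac a2(\nu-a)(\nu+2d-a)+\frac{d-a}{2}(\nu-a)^2=\frac d2(\nu^2-a^2).
\]
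Finally $p^\perp v_0=0$ by \eqref{eqn:Cliff} and \eqref{eqn:comm}, since $m-d<-j$ for $m\leq j$. Commuting $p^\perp$ through $V^{k+1}$ and using \eqref{eqn:H}, we get
\[
p^\perp v_{k+1}=-\frac{\hbar}{8d}(h-4d^2k)\,v_k=\hbar\left(\frac{dk}{2}+\frac{a^2-\nu^2}{16}\right)v_k.
\]
On the other hand $\cL_0v_k=\big(\frac{dk}{2}+\frac{a^2}{16}\big)v_k$. Since $L_0^{(d)}=\cL_0-p^\perp/\hbar$, the proposition follows.
$\Box$

\subsection{Reduction to staircase partitions}

Let $S$ be the substitution $t_d\mapsto t_d-1/(d\hbar)$ on $\CC[\bt]$. It preserves weights, and $L_m^{(d)}S=S\cL_m$.

\begin{pro}\label{pro:stair}
If $n\geq 0$ and $n\equiv j\pmod d$, then $\tau_{2n+1}$ is a non-zero constant multiple of $SQ_{\rho_n}$.
\end{pro}
{\bf Proof}:
For $\nu=2n+1$ we have $\theta_m=0$ whenever $m>n$. So $\tau_{2n+1}$ is a linear combination of the $Q_\la$ with $\la_1\leq n$. Among these, only $Q_{\rho_n}$ has degree $n(n+1)/2$. By Proposition \ref{pro:L0}, the non-zero polynomial $S^{-1}\tau_{2n+1}$ is an eigenvector of $\cL_0$ with eigenvalue $(2n+1)^2/16$. This means that it is homogeneous of degree $n(n+1)/2$. A translation does not change the component of top degree, so $S^{-1}\tau_{2n+1}$ is a multiple of $Q_{\rho_n}$.
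$\Box$

\begin{lem}\label{lem:stair}
Let $n\geq 4$. Then $\cL_mQ_{\rho_n}=0$ for all $m\geq 1$. Moreover, with $X=Q_{(n+2,\rho_{n-1})}$ and $Y=Q_{(n+1,n,\rho_{n-2})}$,
\[
t_1^2\,Q_{\rho_n}=X+Y,\qquad\cL_{-1}Q_{\rho_n}=\frac{2n+1}{4}(X-Y).
\]
\end{lem}
{\bf Proof}:
We apply \eqref{eqn:Cliff}, \eqref{eqn:comm} and \eqref{eqn:L'} to $\phi_n\cdots\phi_1\cdot 1$. Most terms vanish because they have a repeated positive part. Write $\rho_n=(\mu,4,3,2,1)$. The remaining terms give $\frac12\pa_1Q_{\rho_n}=Q_{(\mu,4,3,2)}$ and
\begin{align*}
\tfrac14\pa_1^2Q_{\rho_n}&=Q_{(\mu,4,3,1)}, & L_1'Q_{\rho_n}&=-Q_{(\mu,4,3,1)},\\
\tfrac14\pa_1\pa_3Q_{\rho_n}&=Q_{(\mu,3,2,1)}-Q_{(\mu,4,2)}, & L_2'Q_{\rho_n}&=-2Q_{(\mu,3,2,1)}+2Q_{(\mu,4,2)}.
\end{align*}
By \eqref{eqn:LL'}, $\cL_1$ and $\cL_2$ annihilate $Q_{\rho_n}$. These two operators generate all $\cL_m$ with $m\geq 1$.

Since $t_1=\frac12Q_{(1)}$ and $L_{-1}'\cdot 1=\frac12Q_{(2)}$, the same method gives
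\[
t_1Q_{\rho_n}=Q_{(n+1,\rho_{n-1})},\qquad t_1^2Q_{\rho_n}=X+Y,\qquad L_{-1}'Q_{\rho_n}=(n+1)X-nY.
\]
The formula for $\cL_{-1}Q_{\rho_n}$ now follows from \eqref{eqn:LL'}.
$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:Vir}}:
The case $m=0$ is Proposition \ref{pro:L0}. For $m\geq 1$, each Taylor coefficient of $L_m^{(d)}\tau_\nu$ is a polynomial in $\nu$. By Proposition \ref{pro:stair} and Lemma \ref{lem:stair}, it vanishes at $\nu=2n+1$ for all $n\geq 4$ with $n\equiv j\pmod d$. Hence it is identically zero. This proves (i).

Now let $d\geq 3$ and $j<g$. For $n\equiv j\pmod d$ we have $\wt(\rho_n)=\wt(\rho_j)$. So $X$ and $Y$ have the weights
\[
\wt(\rho_j)+\ep(j+2)-\ep(j)\qquad\text{and}\qquad\wt(\rho_j)+\ep(j+1)-\ep(j-1),
\]
which do not depend on $n$. These weights are different. Indeed, the linear map $\ep(m)\mapsto\sin(2\pi m/d)$ sends their difference to
\[
2\sin\frac{(2j+1)\pi}{d}\left(\cos\frac{3\pi}{d}-\cos\frac{\pi}{d}\right)\neq0.
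\]
Let $\Pi_X$ and $\Pi_Y$ be the projections onto the two weight spaces. They preserve degrees, so they act on power series. The operator $S$ commutes with $\Pi_X$, $\Pi_Y$ and $t_1$. Proposition \ref{pro:stair} and Lemma \ref{lem:stair} therefore give
\begin{equation}\label{eqn:string}
L_{-1}^{(d)}\tau_\nu=\frac{\nu}{4}\,(\Pi_X-\Pi_Y)\big(t_1^2\,\tau_\nu\big)
\end{equation}
for infinitely many $\nu=2n+1$. By polynomiality, \eqref{eqn:string} holds for all $\nu$. At $\nu=0$ it says that $L_{-1}^{(d)}\tau_0=0$.

Conversely, suppose that $L_{-1}^{(d)}\tau_\nu=0$. The relation $[L_1,L_{-1}]=2L_0$ and part (i) give $\nu=0$. The term of lowest degree gives $\pa_{d-2}Q_{\rho_j}=0$. This excludes $j=g$, since by \eqref{eqn:comm} the polynomial $\pa_{2g-1}Q_{\rho_g}$ is a non-zero multiple of $Q_{\rho_{g-2}}$ if $g\geq 2$, and of $1$ if $g=1$.
$\Box$

\begin{cor}\label{cor:KdV}
Each $\tau_{d,j,\nu}$ is a symmetric KdV tau function.
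\end{cor}
{\bf Proof}:
All degrees which occur in \eqref{eqn:tau} are congruent modulo $d$, so the series is symmetric. The polynomial $P_{\rho_n}=s_{\rho_n}$ is a KdV tau function, and so are its translates. The Hirota equations are polynomial relations among Taylor coefficients. By Proposition \ref{pro:stair}, they hold for infinitely many $\nu$, and hence for all $\nu$.
$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{cor:PI}}:
Let $\tau=\tau_{5,j,0}$ with $\hbar=-1/4$. By Schur's formula
\[ Q_\la(x,0,0,\cdots)=\frac{(2x)^{|\la|}}{\prod_i\la_i!}\prod_{i<k}\frac{\la_i-\la_k}{\la_i+\la_k}, \]
we have $T_j(x)=\tau(x,0,0,\cdots)$. Convergence is proved in Lemma \ref{lem:conv}. On this line the equation $L_{-1}^{(5)}\tau=0$ reads $\pa_3\tau=-x^2T_j/8$. Hence the first Hirota equation $(D_1^4-4D_1D_3)\,\tau\cdot\tau=0$ becomes $D_x^4\,T_j\cdot T_j=-2xT_j^2$, which is the equation $y''=6y^2+x$. Since $T_j\in x^j(1+x^5\CC[[x^5]])$, the two solutions are distinct and invariant under $y(x)\mapsto\zeta^2y(\zeta x)$ for $\zeta^5=1$.
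$\Box$

\begin{rem}
{\rm The first terms of the two sums are $T_0=1-x^5/5!+6x^{10}/10!+\cdots$ and $T_1=x+x^6/120+\cdots$. For $d=3$ and $\hbar=-1$, Proposition \ref{pro:stair} gives closed formulas for the polynomials of \cite{KO}. For example,
$\tau_{3,0,6m+1}(x,0,\cdots)=1+mx^3-\frac{m(m+1)}{10}x^6+\cdots$, in agreement with the values listed there.}
\end{rem}

\section{Characterizations of $\tau_{d,j,\nu}$}\label{sec:Conv}

We use the notation of section \ref{sec:Sato}, and put $\vartheta=z\frac{d}{dz}$.

\subsection{Symmetric tau functions}

Let $\cB=\vartheta-\frac12+\hbar^{-1}z^d$. This is the operator $z^2\cD_{\bs}$ for $s_k=\delta_{k,d}/(d\hbar)$.

\begin{pro}\label{pro:sym}
Suppose that $W$ is stable under $x$, under $\cB$, and under $z\mapsto\zeta z$ whenever $\zeta^d=1$. Then $\tau_W=\tau_{d,j,\nu}$ for some $0\leq j\leq g$ and $\nu\in\CC$.
\end{pro}
{\bf Proof}:
By averaging over $\zeta$, we can choose the generators in \eqref{eqn:W} in the form
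\[
\psi_1=\sum_{k\geq 0}a_kz^{-j-dk},\qquad\psi_2=\sum_{k\geq0}b_kz^{j+1-dk},\qquad a_0=b_0=1.
\]
The element $\cB\psi_1\in W$ has order $d-j$, which has the parity of $j+1$. Hence $d-j\geq j+1$, i.e. $j\leq g$. The only elements of $W$ of order at most $-j$ are the multiples of $\psi_1$. Subtracting leading terms and keeping track of exponents modulo $d$, we find constants $\alpha,\beta,\gamma$ such that
\[
\cB\psi_1=\hbar^{-1}x^{g-j}\psi_2+\alpha\psi_1,\qquad\cB\psi_2=\hbar^{-1}x^{g+j+1}\psi_1+\beta\psi_2+\gamma\psi_1.
\]
If $j<g$, then $\gamma=0$ because $j+1-d<-j$. If $j=g$, we replace $\psi_2$ by $\psi_2+\hbar\alpha\psi_1$, so that $\alpha=0$. With $a_{-1}=0$, the two equations say that for $k\geq 0$
\begin{align}
b_{k+1}-a_{k+1}&=-\hbar\,(j+\tfrac12+\alpha+dk)\,a_k,\label{eqn:rec1}\\
a_{k+1}-b_{k+1}&=\hbar\,(j+\tfrac12-\beta-dk)\,b_k-\hbar\gamma\,a_{k-1}.\nonumber
\end{align}
Their sum for $k=0$ gives $\beta=-\alpha$. Their sum for $k\geq 1$ then gives
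\begin{equation}\label{eqn:rec2}
2dk\,a_k=(j+\tfrac12+\alpha-dk)(b_k-a_k)-\gamma\,a_{k-1}.
\end{equation}
Put $\omega=\alpha$ if $j<g$, and $\omega=\gamma$ if $j=g$. By \eqref{eqn:rec1} and \eqref{eqn:rec2}, the pair $(j,\omega)$ determines $W$.

By Corollary \ref{cor:KdV}, Proposition \ref{pro:L0} and (S2), the subspace of $\tau_{d,j,\nu}$ satisfies the hypotheses, with the same $j$. It remains to show that its parameter $\omega(\nu)$ takes every value. If $j<g$, then $\omega$ is an affine function of $a_1-b_1$ by \eqref{eqn:rec1}. If $j=g$, it is an affine function of $a_1$ by \eqref{eqn:rec1} and \eqref{eqn:rec2}. Up to sign, $a_1$ is the Pl\"ucker coordinate in which the order $-j$ is replaced by $-j-d$. Likewise, for $j<g$, $b_1$ is the one in which $j+1$ is replaced by $j+1-d$. So $\omega(\nu)$ is a polynomial. It is not constant, since $\tau_{d,j,\nu}$ depends on $\nu$ by Proposition \ref{pro:L0}. Hence it is surjective.
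$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:KdV}}:
One direction is Corollary \ref{cor:KdV} together with Proposition \ref{pro:L0}. The other follows from (S2) and Proposition \ref{pro:sym}.
$\Box$

\subsection{Tau functions of product type}

Let $\tau=\tau_W=\sum_{\la\in DP}c_\la P_\la$ be a KdV tau function with $L_{-1}^{\bs}\tau=0$, where $d\geq 3$ and $s_d=1/(d\hbar)$. Let $j,\psi_1,\psi_2$ be as in \eqref{eqn:W}. We first read off $\psi_1$ from the coefficients $c_\la$.

\begin{lem}\label{lem:psi}
$\psi_1=\sum_{m\geq j}c_{(m,\rho_{j-1})}z^{-m}$, where $\rho_{-1}=\emptyset$ and $c_{(0)}=c_\emptyset$.
\end{lem}
{\bf Proof}:
In $n$ variables, $P_\la$ vanishes if $l(\la)>n$, and the other $P_\la$ are linearly independent. For $j=0$ the lemma is equation \eqref{eqn:Miwa} with $n=1$.

Let $j\geq 1$, and write $\psi_1=z^{-j}f(z^{-1})$ and $y_k=z_k^{-1}$. We may take $f_i=x^{i-1}\psi_1$ for $i\leq j$. By \eqref{eqn:Miwa}, the restriction of $\tau$ to $y_1,\cdots,y_j$ is $\prod_{k<l}(y_k+y_l)\prod_ky_kf(y_k)$. It vanishes at $y_j=0$, so $c_\la=0$ when $l(\la)<j$. For $l(\la)=j$, the symmetrization formula for $P_\la$ reads
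$P_\la=\det(y_k^{\la_i})\prod_{k<l}\frac{y_k+y_l}{y_k-y_l}$. Hence
\[
\sum_{l(\la)=j}c_\la\det\big(y_k^{\la_i}\big)=\det\big(y_k^{j+1-i}f(y_k)\big).
\]
For $m\geq j$, the coefficient of $y_1^my_2^{j-1}\cdots y_j$ on the left is $c_{(m,\rho_{j-1})}$. On the right it is a triangular determinant, equal to the coefficient of $y^{m-j}$ in $f(y)$.
$\Box$

\medskip
Let $K=\CC(z)$ and $\xi(z)=\sum_ks_kz^k$. By (S2), the vector $\Psi=(\psi_1,\psi_2)^T$ satisfies
\begin{equation}\label{eqn:sys}
\cD_{\bs}\Psi=\Omega(x)\Psi
\end{equation}
for a matrix $\Omega$ with entries in $\CC[x]$. Thus $M=K\psi_1+K\psi_2$ is a $K[\vartheta]$-submodule of $\cH$. We need three standard facts about linear differential equations.

\begin{itemize}
\item[(D1)] A differential module of dimension $n$ over $K$ has a multiset of $n$ {\it determining factors} at $z=\infty$. These are the polynomials $q$ in a root of $z$, without constant term, for which $e^q$ occurs in a formal fundamental solution. The multiset is additive in short exact sequences (cf. \cite[Chapter 3]{PS}).
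\item[(D2)] Let $R_1,R_2$ be non-zero polynomials and $e=\deg R_2-\deg R_1$. If $e\leq 0$, all determining factors of the hypergeometric operator $R_2(\vartheta)-z^NR_1(\vartheta)$ are zero. If $e>0$, the non-zero ones are $e$ distinct monomials $cz^{N/e}$, each of multiplicity one (cf. \cite[Chapter 3]{Ka}, in the variable $z^N$).
\item[(D3)] Suppose that a vector $U$ with entries in $K$ satisfies $dU/dx=C(x)U$, where $C$ has entries in $\CC[x]$. Then $U$ has entries in $\CC[x]$. Indeed, every local solution of this system extends to an entire function of $x$.
\end{itemize}

\begin{lem}\label{lem:simple}
The module $M$ is simple of dimension $2$, and its determining factors are $0$ and $-2\xi(z)$. Every homomorphism $M\to\cH$ is a constant multiple of the inclusion.
\end{lem}
{\bf Proof}:
With $E=z^{-1/2}e^{\xi(z)}$ we have $\cD_{\bs}=E^{-1}\circ2\frac{d}{dx}\circ E$. Since $\Omega$ is even in $z$, a second formal solution of \eqref{eqn:sys} is $e^{-2\xi(z)}\Psi(-z)$. Moreover $\det(\Psi(z),\Psi(-z))=\pm2z+\cdots\neq0$. So over $\cH$ the system is the direct sum of two systems of rank one, with the distinct determining factors $0$ and $-2\xi$. It follows that its solutions in $\cH^2$ are the constant multiples of $\Psi$, and that its only invariant lines in $\cH^2$ are those spanned by $\Psi(z)$ and $\Psi(-z)$.

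It remains to show that the system is irreducible over $K$. Otherwise one of these lines is defined over $K$, and then so is the other. Let $\Phi(z)$ be the matrix over $K$ which acts by $1$ on the first line and by $-1$ on the second. Then $\Phi(-z)=-\Phi(z)$ and $2\,d\Phi/dx=[\Omega,\Phi]$. By (D3), $\Phi$ is even in $z$. This is impossible since $\Phi\neq0$.
$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:converse}}:
The ``if'' part is Corollary \ref{cor:ptype}. Conversely, assume that $\tau=\tau_W$ is of product type. By iterating \eqref{eqn:ptype} we may replace $N$ by a multiple, so we assume $d\mid N$. Let
\[
F=\frac1N\sum_{\zeta^N=1}\zeta^{j}\psi_1(\zeta z)=\sum_{k\geq 0}F_k\,z^{-j-Nk},\qquad F_0=1.
\]
By Lemma \ref{lem:psi}, the sequence $F_k$ satisfies a relation \eqref{eqn:ptype} for large $k$. Put $F_k=0$ for $k<0$. After multiplying both polynomials by a common factor, the relation holds for all $k\in\ZZ$. Hence $F$ is annihilated by an operator of the form in (D2).

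For $\zeta^N=1$, let $M_\zeta=\{f(\zeta z)\mid f\in M\}\subset\cH$. By Lemma \ref{lem:simple}, this is a simple module with determining factors $0$ and $-2\xi(\zeta z)$. The last assertion of that lemma shows that two of the $M_\zeta$ are isomorphic only if they are equal. So the sum $\widetilde M$ of the distinct $M_\zeta$ is direct, and every submodule of $\widetilde M$ is a sum of some of them. The submodule $K[\vartheta]F$ is non-zero and stable under $z\mapsto\zeta z$. Therefore it is all of $\widetilde M$.

By (D1) and (D2), the non-zero determining factors of $\widetilde M$ are pairwise distinct monomials. This has two consequences. First, $\xi$ is a monomial, so $s_1=\cdots=s_{d-2}=0$. Second, $M_\zeta=M$ whenever $\xi(\zeta z)=\xi(z)$, that is, whenever $\zeta^d=1$.

Fix such a $\zeta$. Then $\Psi(\zeta z)=U(z)\Psi(z)$ for a matrix $U$ over $K$. Since $\xi=s_dz^d$, equation \eqref{eqn:sys} gives $\cD_{\bs}\big(\Psi(\zeta z)\big)=\zeta^2\Omega(\zeta^2x)\Psi(\zeta z)$. As $\psi_1,\psi_2$ are linearly independent over $K$, we obtain
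\[
2\frac{dU}{dx}=\zeta^2\,\Omega(\zeta^2x)\,U-U\,\Omega(x).
\]
By (D3), $U$ has entries in $\CC[x]$. Hence $W$ is stable under $z\mapsto\zeta z$. It is also stable under $x$ and $\cB=x\cD_{\bs}$. Proposition \ref{pro:sym} gives $\tau=\tau_{d,j,\nu}$ for some $\nu$, and Theorem \ref{thm:Vir}(ii) gives $\nu=0$ and $j<g$.
$\Box$

\begin{rem}
{\rm The proof uses \eqref{eqn:ptype} only for $\mu=\rho_{j-1}$ and $r=j$. So if $\tau(0)\neq0$, a two-term recursion for the coefficients of $Q_{(N)},Q_{(2N)},\cdots$ already forces $\tau$ to be a multiple of $\tau_{d,0,0}$.}
\end{rem}

\appendix

\section{Convergence of the series}

\begin{lem}\label{lem:conv}
Let $d\geq 3$, and set $t_k=0$ for $k\geq d$. Then the series \eqref{eqn:tau} converges absolutely and locally uniformly for $(t_1,\cdots,t_{d-2})\in\CC^g$.
\end{lem}
{\bf Proof}:
Let $\bt$ range over a compact set, and put $e=d-2$ and $\la!=\prod_i\la_i!$. The letter $C$ denotes constants independent of $\la$, $m$ and $n$. Since $|\la|\geq l(\la)^2/2$, we have $l(\la)!\leq C^{|\la|}$.

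Cauchy's estimate on the circle $|z|=m^{1/e}$ gives $|q_m|\leq C^m(m!)^{-1/e}$. For $m>n\geq i\geq 0$ we have $(m+i)!\,(n-i)!\geq m!\,n!$. So \eqref{eqn:Q2} gives $|Q_{(m,n)}|\leq C^{m+n}(m!\,n!)^{-1/e}$. Expanding the Pfaffian, we get
\[ |Q_\la(\bt)|\leq C^{|\la|}(\la!)^{-1/e}. \]
Each $C_r$ in Theorem \ref{thm:A} is a determinant with entries in $[0,1]$. Hence $\prod_r|C_r|\leq l(\la)!$ and $|A_\la|\leq C^{|\la|}(\la!)^{-1/d}$. The product $\theta_m$ has at most $2m/d+1$ factors, each bounded by $|\nu|+2m$, so $|\theta_\la|\leq C^{|\la|}(\la!)^{2/d}$. The series is therefore dominated by
\[
\sum_{\la\in DP}C^{|\la|}(\la!)^{1/d-1/e}=\prod_{m\geq 1}\Big(1+C^m(m!)^{1/d-1/e}\Big),
\]
which is finite because $e<d$.
$\Box$

\end{document}
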